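\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp conditions for a drifted L\'evy area]{Sharp conditions for the emergence of a drifted L\'evy area from Markov chains on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

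\begin{abstract}
Lopusanschi and Simon proved that a Markov chain with bounded steps on a periodic graph with finite fundamental domain converges, as a rough path, to a Brownian motion whose L\'evy area has a drift. We remove both finiteness assumptions. For a countable positive recurrent fundamental domain, and for any regenerative walk with integrable cycle length, we find necessary and sufficient conditions for convergence in each H\"older and each $p$-variation topology. For an arbitrary ergodic fundamental domain, we prove convergence from almost every starting point under the Maxwell--Woodroofe condition, and show that this condition cannot be relaxed by any vanishing weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General motivations}

A differential equation driven by a random walk responds to the signed area swept by the walk as well as to its position. Small loops disappear under diffusive scaling, but their areas may accumulate. The limit is then a Brownian motion whose L\'evy area is shifted by $t\Gamma$, where the antisymmetric matrix $\Gamma$ is called the \emph{area anomaly}. Lopusanschi and Simon \cite{LS} established this, in H\"older rough path topology, for Markov chains on periodic graphs with bounded steps and a finite fundamental domain.

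Walks in random media and walks with long memory have an infinite fundamental domain, and jumps need not be bounded. For the position alone, the right hypotheses are known. There is an exact criterion when the walk regenerates, and there is the Maxwell--Woodroofe condition when it is merely driven by an ergodic chain. The purpose of this article is to reach the same precision for the pair formed by position and area. In the first setting we obtain an exact criterion in every topology. In the second we show that the area requires no additional hypothesis.

\subsection{Structure of the present article}

Section~\ref{sec:example} describes an example, and Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:tools} develops a tightness criterion that is common to all the proofs. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:appl} contains applications, an optimality statement and open questions.

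\subsection{An easy discrete example: a walk with square detours}\label{sec:example}

Fix signs $s_j=\pm1$ and integers $r_j$ with $r_1\ge2$ and $r_{j+1}\ge 2r_j$. A walker on $\mathbb{Z}^2$ repeats the following cycle independently. With probability $1/(jr_j^2)$ it runs once, at unit speed, round a square of side $r_j$ with a corner at its position. The square lies in a uniformly chosen quadrant and has orientation $s_j$. With the remaining probability it makes one step of simple random walk. Its progress along the current square is a positive recurrent chain on a countable set. Let $\beta<\infty$ be the mean duration of a cycle.

The duration $T$ of a cycle satisfies $t^2\PP(T>t)\to0$. The squares therefore vanish under diffusive scaling, and the position converges to a Brownian motion for every choice of signs. The area of a cycle is not integrable, since $\sum 1/j=\infty$. Theorem~\ref{thm:A} shows that the rough path converges exactly when $\sum s_j/j$ converges, and that then $\Gamma^{12}=\beta^{-1}\sum_j s_j/j$. For alternating signs the anomaly is $-\beta^{-1}\log2$, although the expected area of a cycle does not exist.

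\subsection{Main results}\label{sec:main}

\subsubsection{Main theorems}

Let $E=\mathbb{R}^d$ and $x\wedge y=x\otimes y-y\otimes x$. The group $G^2(E)$ consists of the pairs $(x,a)$ with $x\in E$ and $a$ an antisymmetric matrix, with product $(x,a)(y,b)=(x+y,a+b+\frac12x\wedge y)$. We put $|a|^2=\sum_{i<j}(a^{ij})^2$. The dilations are $\delta_c(x,a)=(cx,c^2a)$, and $\|\cdot\|$ is the Carnot--Carath\'eodory norm. For a path $\bx$ in this group and an interval $I$, let $\bx_{s,t}=\bx_s^{-1}\bx_t$ and
\begin{equation}\label{eq:norms}
H_\alpha(\bx;I)=\sup_{[s,t]\subset I}\frac{\|\bx_{s,t}\|}{(t-s)^\alpha},\qquad
V_p(\bx;I)=\sup\Big(\sum_i\|\bx_{s_i,t_i}\|^p\Big)^{1/p}.
\end{equation}
The second supremum is over finite families of non-overlapping subintervals of $I$. We write $\ca C^\alpha$ ($0\le\alpha<1/2$) and $\ca V^p$ ($2<p<\infty$) for the corresponding Polish spaces of paths on $[0,1]$; see Section~\ref{sec:spaces}. The space $\ca C^0$ carries the uniform topology.

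Given a random sequence $(X_n)$ in $E$ with $X_0=0$ and a vector $v$, put $\Xt_n=X_n-nv$ and $\xi_n=\Xt_n-\Xt_{n-1}$. Interpolate $\Xt$ linearly and define
\[
\bX_t=\Big(\Xt_t,\ \frac12\int_0^t\Xt_s\wedge d\Xt_s\Big),\qquad \bX^N_t=\delta_{N^{-1/2}}\bX_{Nt}\quad(0\le t\le1).
\]
Other time horizons follow by scaling. The limits will be $\bB^{\Sigma,\Gamma}_t=(B_t,\ca A_t+t\Gamma)$, where $B$ is a Brownian motion with possibly degenerate covariance $\Sigma$ and $\ca A_t=\frac12\int_0^tB\wedge dB$.

\begin{definition}
A \emph{walk over a fundamental domain} $G_0$, a standard Borel space, is a time-homogeneous Markov chain $(\omega_n,X_n)$ on $G_0\times E$ such that the law of $(\omega_{n+1},X_{n+1}-X_n)$ given the past depends only on $\omega_n$. We write $\PP_x$ for its law when $(\omega_0,X_0)=(x,0)$.
\end{definition}

These are the Markov additive processes. On a periodic graph, $\omega_n$ is the class of the current vertex modulo the lattice of periods. Any stationary sequence of steps also fits, with $\omega_n$ its past.

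\begin{definition}
A sequence $(X_n)$ is \emph{regenerative} if there are random integers $0=T_0<T_1<\cdots$ with $\beta=\EE T_1<\infty$ such that the cycles $(X_{T_{k-1}+n}-X_{T_{k-1}})_{0\le n\le T_k-T_{k-1}}$, together with their durations, are i.i.d.
\end{definition}

If $G_0$ is countable and $(\omega_n)$ is positive recurrent, the returns of $\omega_n$ to its starting point make $X$ regenerative.

\begin{theorem}\label{thm:A}
Let $X$ be regenerative, let $v\in E$, and write $\bX_{T_1}=(Y,A)$. Let $\ca S$ be one of the spaces $\ca C^\alpha$, $0\le\alpha<1/2$, or $\ca V^p$, $2<p<\infty$. Then $\bX^N$ converges in law in $\ca S$ if and only if the following three conditions hold.
\begin{enumerate}[(i)]
\item $\EE|Y|^2<\infty$ and $\EE Y=0$.
\item $\bar A(t)=\EE[A\mathbf 1_{|A|\le t}]$ has a finite limit $\bar A(\infty)$ as $t\to\infty$.
\item As $t\to\infty$,
\begin{align*}
t^2\,\PP\big(V_p(\bX;[0,T_1])>t\big)&\to0&&\text{if }\ca S=\ca V^p,\\
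t^q\,\PP\big(H_\alpha(\bX;[0,T_1])>t\big)&\to0&&\text{if }\ca S=\ca C^\alpha\text{ and }\alpha=\tfrac12-\tfrac1q.
\end{align*}
\end{enumerate}
The limit is then $\bB^{\Sigma,\Gamma}$, with $\Sigma=\EE[Y\otimes Y]/\beta$ and $\Gamma=\bar A(\infty)/\beta$.
\end{theorem}

The second theorem assumes no regeneration, irreducibility or reversibility.

\begin{theorem}\label{thm:B}
Let $(\omega_n,X_n)$ be a walk over $G_0$, and let $\nu$ be an ergodic invariant probability of $(\omega_n)$. Let $2\le q<\infty$, assume $\EE_\nu|X_1|^q<\infty$, and put $v=\EE_\nu X_1$ and $h_n(x)=\EE_x\Xt_n$. Suppose that
\begin{equation}\label{eq:MW}
\sum_{n\ge1}n^{-3/2}\|h_n\|_{L^q(\nu)}<\infty .
\end{equation}
Then the limits
\begin{equation}\label{eq:GK}
\Sigma=\lim_{N\to\infty}\frac1N\EE_\nu[\Xt_N\otimes\Xt_N],\qquad
\Gamma=\lim_{N\to\infty}\frac1{2N}\sum_{1\le i<j\le N}\EE_\nu[\xi_i\wedge\xi_j]
\end{equation}
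exist. For $\nu$-almost every $x$, under $\PP_x$, the sequence $\bX^N$ converges in law to $\bB^{\Sigma,\Gamma}$ in $\ca V^p$ for every $p>2$, and in $\ca C^\alpha$ for every $0\le\alpha\le\frac12-\frac1q$.
\end{theorem}

When $\alpha\le1/3$ or $p\ge3$, a rough path needs more than two levels. The results persist there.

\begin{theorem}\label{thm:C}
Let $\ell\ge2$. Theorems~\ref{thm:A} and~\ref{thm:B} remain true when $\bX$ is replaced by the step-$\ell$ signature of $\Xt$, the spaces and the norms in (iii) are taken over the free nilpotent group $G^\ell(E)$, and $\bB^{\Sigma,\Gamma}$ is replaced by its Lyons extension. The variables $Y$ and $A$ keep their meaning.
\end{theorem}

\subsubsection{Some historical background}

Breuillard, Friz and Huesmann \cite{BFH} proved Donsker's theorem in H\"older rough path topology for i.i.d.\ steps with at least eight moments. They left open the range of lower integrability, where higher steps are needed. In $p$-variation, two moments suffice for i.i.d.\ steps; see \cite{Che,CFKMZ}. The theorem of \cite{LS} was followed by versions for nilpotent covering graphs \cite{IKN} and for ballistic walks in random environment \cite{LO}.

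The closest predecessor of Theorem~\ref{thm:A} is due to Orenshtein \cite{Or}. He proves convergence in $p$-variation for regenerative walks with $\EE[T_1\Xi^2]<\infty$, where $\Xi=\max_{n\le T_1}|\Xt_n|$. Within the first cycle one has $\|\bX_{s,t}\|^2\le C\Xi^2(t-s)$, so his hypothesis implies (ii) and the $p$-variation form of (iii). It is not necessary, as Section~\ref{sec:example} shows. For bounded steps, Corollary~\ref{cor:bounded} lowers the required moment of $T_1$ from three to the optimal value two. For the position alone, exact criteria were found by Glynn and Whitt \cite{GW} (regenerative processes, uniform topology) and by Ra\v ckauskas and Suquet \cite{RS} (i.i.d.\ steps, H\"older topology). Condition (iii) is modelled on theirs.

Condition \eqref{eq:MW} with $q=2$ is that of Maxwell and Woodroofe \cite{MW}. For the position alone, Peligrad and Utev \cite{PU} derived from it the invariance principle, and Cuny and Merlev\`ede \cite{CM} the version started at a point. Giraudo \cite{Gir} obtained the stationary H\"older version for $q>2$. Limit theorems for the area are known under Gordin-type conditions \cite{KM,GM} and, for stationary Markov processes, under Kipnis--Varadhan conditions \cite{DOP}. The Green--Kubo form \eqref{eq:GK} of $\Gamma$ is discussed in \cite{EFO}. For random conductances, \cite{BBOS} proves a quenched result when the corrector is stationary with more than two moments. To our knowledge, convergence of the area under \eqref{eq:MW} is new even for a stationary start. Theorem~\ref{thm:B} does not contain the theorems of \cite{DOP} and \cite{BBOS}, whose hypotheses are of a different kind.

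\subsubsection{Discussion on the hypotheses}

Each of the first two theorems contains that of \cite{LS}, where $T_1$ has all moments and $h_n$ is bounded. Condition (i) forces $v=\EE X_{T_1}/\beta$. An almost surely finite delay before the first cycle, as allowed in \cite{Or}, changes nothing, because its rescaled norms tend to zero. The exponent $\frac12-\frac1q$ in Theorem~\ref{thm:B} cannot be increased even for i.i.d.\ steps, by Corollary~\ref{cor:finite}. The series \eqref{eq:MW} is optimal in the sense of Proposition~\ref{prop:opt}.

\subsubsection{Consequences for differential equations}

Let $f_1,\dots,f_d$ be $C^3_b$ vector fields, and suppose that $\bX^N$ converges to $\bB^{\Sigma,\Gamma}$ in some $\ca V^p$ with $p<3$. By continuity of the It\^o--Lyons map \cite[Chapters 10 and 12]{FV}, the solutions of $dy=N^{-1/2}\sum_if_i(y)\,d\Xt^i_{Nt}$ converge in law to the solution of
\[
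dy=\sum_if_i(y)\circ dB^i+\sum_{i<j}\Gamma^{ij}[f_i,f_j](y)\,dt .
\]

\section{Tools and additional results}\label{sec:tools}

The letter $C$ denotes constants that never depend on $N$, on a scale, or on a stopping time.

\subsection{The group $G^2(E)$ and its path spaces}\label{sec:spaces}

The norm $\|g\|$ is the least length of a path in $E$ whose increment and area are given by $g$. It is symmetric, subadditive and homogeneous under dilations, and $\|(x,a)\|$ is comparable to $|x|+|a|^{1/2}$ \cite[Chapter 7]{FV}. For a straight segment it equals the length.

Take $I=[0,1]$ in \eqref{eq:norms}. Replacing $\|\bx_{s,t}\|$ by $\|\bx_{s,t}^{-1}\by_{s,t}\|$ gives the distances of $\ca C^\alpha$ and $\ca V^p$. Allowing only subintervals of length at most $\theta$ gives moduli $m_\alpha(\bx,\theta)$ and $m'_p(\bx,\theta)$. Each space consists of the continuous paths issued from the identity whose modulus tends to $0$ with $\theta$. These are the usual spaces $C^{0,\alpha\text{-H\"ol}}$ and $C^{0,p\text{-var}}$ \cite[Chapter 8]{FV}.

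\begin{lemma}\label{lem:top}
Let $\ca S$ be one of these spaces and $m$ its modulus. Random elements $\by^N$ of $\ca S$ converge in law if and only if they converge in law in $\ca C^0$ and
\[
\lim_{\theta\to0}\limsup_{N\to\infty}\PP\big(m(\by^N,\theta)>\eps\big)=0\quad\text{for all }\eps>0 .
\]
\end{lemma}

\begin{proof}
The distance between $\bx$ and $\by$ in $\ca S$ is at most $m(\bx,\theta)+m(\by,\theta)$ plus $C_\theta$ times their distance in $\ca C^0$. Moreover $m(\cdot,\theta)$ is $1$-Lipschitz on $\ca S$ and lower semicontinuous on $\ca C^0$. So a set is relatively compact in $\ca S$ exactly when it is relatively compact in $\ca C^0$ and $m(\cdot,\theta)\to0$ uniformly on it. Apply Prokhorov's theorem.
\end{proof}

\subsection{Martingales and heavy tails}

We use Davis' inequality $\EE\max_n|M_n|\le C\,\EE(\sum_n|\Delta M_n|^2)^{1/2}$ for martingales issued from $0$, where $\Delta M_n=M_n-M_{n-1}$. The next statement is the martingale invariance principle combined with \cite[Theorem 2.2]{KP}.

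\begin{lemma}\label{lem:mart}
Let $M_n=D_1+\dots+D_n$ be an $E$-valued $(\ca F_n)$-martingale with $\EE|M_N|^2=O(N)$. Suppose that almost surely, for all $\eps>0$,
\[
\frac1N\sum_{n\le N}\EE[D_n\otimes D_n|\ca F_{n-1}]\to\Sigma,\qquad
\frac1N\sum_{n\le N}\EE\big[|D_n|^2\mathbf 1_{|D_n|>\eps\sqrt N}\big|\ca F_{n-1}\big]\to0,
\]
with $\Sigma$ deterministic. Then $\big(N^{-1/2}M_{\lfloor Nt\rfloor},\frac1{2N}\sum_{n\le Nt}M_{n-1}\wedge D_n\big)$ converges in law to $\bB^{\Sigma,0}$, uniformly on $[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $\zeta_k\ge0$ be identically distributed with $t^q\PP(\zeta_1>t)\to0$, and let $r>q>0$. Then $\EE[\zeta_1^r\mathbf 1_{\zeta_1\le t}]=o(t^{r-q})$, and $N^{-r/q}\sum_{k\le N}\zeta_k^r\to0$ in probability.
\end{lemma}

\begin{proof}
The truncated moment is at most $\int_0^trs^{r-1}\PP(\zeta_1>s)\,ds$. For the second claim, truncate at $N^{1/q}$ and use $N\PP(\zeta_1>N^{1/q})\to0$.
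\end{proof}

\subsection{Clocks and tightness}\label{sec:clock}

In this subsection $\bX$ is any locally Lipschitz random path in $G^2(E)$, and $0=T_0<T_1<\cdots$ are random integers. We call $[T_{k-1},T_k]$ the $k$-th cycle and $\tau_k$ its duration. We assume that $T_k$ and the path up to time $T_k$ are measurable for $\ca G_k$, where $(\ca G_k)$ is a filtration. Put $\bZ_k=\bX_{T_k}$ and $J_k=\|\bZ_{k-1,k}\|$. For a sequence $(U_k)$ write $U_{i,j}=\sum_{i<k\le j}U_k$.

\begin{definition}
An adapted sequence $U_k\ge0$ is a \emph{clock} for $\bZ$ if there is a function $\varphi$ with $\varphi(0+)=0$ such that, for every bounded stopping time $\sigma$ and all $\lambda,\eps>0$,
\[
\PP\big(\exists k>\sigma:\ U_{\sigma,k}\le\eps^2\lambda^2,\ \|\bZ_{\sigma,k}\|>\lambda\ \big|\ \ca G_\sigma\big)\le\varphi(\eps).
\]
\end{definition}

Assume from now on that $U$ is a clock. The first lemma is an instance of Burkholder's good-$\lambda$ method \cite{Bur}. Empty maxima are zero.

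\begin{lemma}\label{lem:good}
For bounded stopping times $\sigma$ and $\rho$, let
\[
Z^*(\sigma,\rho)=\max_{\sigma\le k<\rho}\|\bZ_{\sigma,k}\|,\qquad Q=\max_{\sigma<k<\rho}\max\big(U_{\sigma,k}^{1/2},J_k\big).
\]
Then $\EE[Z^*(\sigma,\rho)^r|\ca G_\sigma]\le C_r\EE[Q^r|\ca G_\sigma]$ for all $r>0$.
\end{lemma}

\begin{proof}
Fix $\eps\le1$ with $\varphi(\eps)\le3^{-r}/2$. Let $\sigma'$ be the minimum of $\sigma\vee\rho$ and the first $k\ge\sigma$ with $\|\bZ_{\sigma,k}\|>\lambda$. Then $\{Z^*>\lambda\}=\{\sigma'<\rho\}\in\ca G_{\sigma'}$. On $\{Z^*>3\lambda,\ Q\le\eps\lambda\}$ we have $\|\bZ_{\sigma,\sigma'}\|\le2\lambda$. Hence some $k\in(\sigma',\rho)$ satisfies $\|\bZ_{\sigma',k}\|>\lambda$ and $U_{\sigma',k}\le\eps^2\lambda^2$. Conditionally on $\ca G_\sigma$, this gives
\[
\PP(Z^*>3\lambda)\le\varphi(\eps)\PP(Z^*>\lambda)+\PP(Q>\eps\lambda).
\]
Integrate against $r\lambda^{r-1}d\lambda$ on $[0,K]$, absorb the first term on the right, and let $K\to\infty$.
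\end{proof}

\begin{lemma}\label{lem:var}
Let $2\le p_0<p$ and $\lambda>0$. For a bounded stopping time $\sigma$, put $w_k=\sum_{\sigma<i\le k}(\lambda^{-2}U_i+\lambda^{-p_0}J_i^{p_0})$. Then for all $K>0$,
\[
\PP\big(\exists k\ge\sigma:\ w_k<1,\ V_p(\bZ;[\sigma,k])>K\lambda\ \big|\ \ca G_\sigma\big)\le C/K,
\]
where $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
By scaling take $\lambda=1$. It suffices to consider $k<n_0$, for an arbitrary constant $n_0>\sigma$. Put
\[
\sigma_{j,l}=n_0\wedge\min\{k\ge\sigma:w_k\ge l2^{-j}\},\qquad Z_{j,l}=Z^*(\sigma_{j,l},\sigma_{j,l+2}).
\]
The corresponding $Q$ is at most $2\cdot2^{-j/p_0}$. Choose $r$ with $r(1/p_0-1/p)>1$. By Lemma~\ref{lem:good}, the variable
\[
W=\Big(\sum_{j\ge0}\ \sum_{0\le l<2^j}2^{jr/p}Z_{j,l}^r\Big)^{1/r}
\]
satisfies $\EE[W|\ca G_\sigma]\le C$.

Let $\sigma\le s<t<n_0$ be integers with $w_t<1$. If $w_t=w_s$, then $\bZ_s=\bZ_t$. Otherwise choose $j$ with $2^{-j-1}<w_t-w_s\le2^{-j}$, and let $l=\lfloor2^jw_s\rfloor$. Then $\sigma_{j,l}\le s<t<\sigma_{j,l+2}$, so
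\[
\|\bZ_{s,t}\|\le2Z_{j,l}\le4W(w_t-w_s)^{1/p}.
\]
Thus $V_p(\bZ;[\sigma,k])\le4W$ whenever $w_k<1$. Markov's inequality concludes.
\end{proof}

Write $V_k$ and $H_k$ for the norms $V_p$ and $H_\alpha$ of $\bX$ on the $k$-th cycle.

\begin{proposition}\label{prop:tight}
Suppose that $U$ is a clock and that $\bX^N$ converges in law in $\ca C^0$.
\begin{enumerate}[(a)]
\item Suppose that $N^{-1}U_{0,N}$ is tight, and that $N^{-p/2}\sum_{k\le N}V_k^p$ and, for some $p_0\in(2,p)$, $N^{-p_0/2}\sum_{k\le N}J_k^{p_0}$ tend to $0$ in probability. Then $\bX^N$ converges in law in $\ca V^p$.
\item Let $\alpha=\frac12-\frac1q>0$. Suppose that $N^{-2}\sum_{k\le N}H_k^{2q}\to0$ in probability, and that for each $\gamma>0$ there is $c>0$ with
\[
\PP\Big(\sum_{k\le N}(U_k-c)_+^{q/2}>\gamma N\Big)\to0 .
\]
Then $\bX^N$ converges in law in $\ca C^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
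We check the condition of Lemma~\ref{lem:top}. Since $T_N\ge N$, an interval $[s,t]\subset[0,N]$ splits into at most two pieces of cycles of index at most $N$, and possibly a middle piece $[T_i,T_j]$ with $i<j\le N$. The middle piece can occur only if $t-s\ge1$.

(a) Take $p_1\in(p_0,p)$. Lemma~\ref{lem:var}, with $\sigma=0$ and $\lambda$ a large multiple of $\sqrt N$, shows that $W_N=N^{-1/2}V_{p_1}(\bZ;[0,N])$ is tight. The splitting and Minkowski's inequality give
\[
m'_p(\bX^N,\theta)\le2\Big(N^{-p/2}\sum_{k\le N}V_k^p\Big)^{1/p}+m_0(\bX^N,\theta)^{1-p_1/p}\,W_N^{p_1/p}.
\]
This proves (a).

(b) Fix $\gamma$, the corresponding $c$, and $\theta\le1/4$. Put $f_k=(U_k-c)_+$. Let $\rho$ be the first $k$ for which
\[
k>N\quad\text{or}\quad\sum_{i\le k}H_i^{2q}>\gamma^2N^2\quad\text{or}\quad\sum_{i\le k}f_i^{q/2}>\gamma N .
\]
Then $\PP(\rho=N+1)\to1$. Let $f$ be the function equal to $f_k$ on $(T_k-1,T_k]$ for $k<\rho$, and to $0$ elsewhere. Thus $\int f^{q/2}\le\gamma N$.

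Let $\ca I$ be the family of intervals $[l2^j,(l+2)2^j]$, with $j,l\ge0$, that begin before $N$ and have length at most $4\theta N$. Every $[s,t]\subset[0,N]$ with $1\le t-s\le\theta N$ lies in some $I\in\ca I$ with $|I|\le4(t-s)$. Put $Z_I=Z^*(\sigma_I,\rho_I)$, where
\[
\sigma_I=\min\{k:T_k\ge\min I\},\qquad\rho_I=\rho\wedge\min\{k:T_k>\max I\}.
\]
The cycles with $\sigma_I<k<\rho_I$ lie in $I$, so there are at most $|I|$ of them. Lemma~\ref{lem:good} gives
\[
\EE Z_I^{2q}\le C\,\EE\Big[(c|I|)^q+\Big(\int_If\Big)^q+\sum_{\sigma_I<k<\rho_I}J_k^{2q}\Big].
\]
We multiply by $|I|^{-2q\alpha}=|I|^{2-q}$ and sum over $\ca I$.

There are at most $3N/m$ intervals of each length $m$, so the first term contributes at most $Cc^q\theta N^2$. For the third, note that $J_k\le H_k\tau_k^\alpha$, and that the $k$-th cycle lies in at most two intervals of each length $m\ge\tau_k$. Its contribution is at most $C\,\EE\sum_{k<\rho}H_k^{2q}\le C\gamma^2N^2$.

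For the second term we claim that
\begin{equation}\label{eq:HL}
\sum_{I\in\ca I}x_I^q\le C\Big(\int f^{q/2}\Big)^2,\qquad\text{where }x_I=|I|^{-2\alpha}\int_If .
\end{equation}
We argue as in Hedberg \cite{Hed}. By homogeneity assume $\int f^{q/2}=1$. H\"older's inequality gives $x_I\le1$. Also $x_I\le|I|^{2/q}f^*(y)$ for $y\in I$, where $f^*$ is the uncentred Hardy--Littlewood maximal function. Summing over dyadic lengths $m$,
\[
\sum_Ix_I^q=\int\sum_{I\ni y}\frac{x_I^q}{|I|}\,dy\le2\int\sum_m\frac{\min(1,mf^*(y)^{q/2})^2}{m}\,dy\le C\int(f^*)^{q/2}\le C,
\]
by the maximal theorem, as $q/2>1$. This proves \eqref{eq:HL}.

Altogether $\EE\sum_I(|I|^{-\alpha}Z_I)^{2q}\le C(c^q\theta+\gamma^2)N^2$. On $\{\rho=N+1\}$, the splitting gives
\[
m_\alpha(\bX^N,\theta)\le2\gamma^{1/q}+4N^{-1/q}\max_{I\in\ca I}|I|^{-\alpha}Z_I .
\]
Hence $\limsup_N\PP(m_\alpha(\bX^N,\theta)>2\gamma^{1/q}+\eps)\le C\eps^{-2q}(c^q\theta+\gamma^2)$, with $C$ independent of $\gamma$, $c$ and $\theta$. Let $\theta\to0$ and then $\gamma\to0$.
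\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $\ca G_k$ be generated by the first $k$ cycles. Put $(Y_k,A_k)=\bZ_{k-1,k}$ and $O_k=H_0(\bX;[T_{k-1},T_k])$. As in \cite{LS}, we separate the area of the embedded random walk from the areas of the cycles:
\begin{equation}\label{eq:skel}
\bZ_n=\Big(S_n,\ \hat A_n+\sum_{k\le n}A_k\Big),\qquad S_n=\sum_{k\le n}Y_k,\quad\hat A_n=\frac12\sum_{k\le n}S_{k-1}\wedge Y_k .
\end{equation}
The proof has four steps:
\begin{itemize}
\item Lemma~\ref{lem:A1}: a law of large numbers for the areas of the cycles;
\item Lemma~\ref{lem:A2}: convergence in the uniform topology;
\item Lemma~\ref{lem:A3}: convergence in $\ca S$;
\item Lemma~\ref{lem:A4}: necessity.
\end{itemize}

\begin{lemma}\label{lem:A1}
Under (iii), we have $t^2\PP(O_1>t)\to0$ and $t\PP(|A|>t)\to0$. Moreover $N^{-1}\max_{n\le N}|\sum_{k\le n}A_k-n\bar A(N)|\to0$ in probability.
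\end{lemma}

\begin{proof}
In the variation case, $O_1\le V_1$. In the H\"older case, $O_1\le H_1T_1^\alpha$, so
\[
\PP(O_1>t)\le\PP(H_1>t^{2/q})+\PP(T_1>t^2)=o(t^{-2}).
\]
The second claim follows from $|A|\le CO_1^2$. With probability tending to one, $|A_k|\le N$ for all $k\le N$. By Lemma~\ref{lem:tail}, $\EE[|A|^2\mathbf 1_{|A|\le N}]=o(N)$. Kolmogorov's maximal inequality for the truncated variables gives the last claim.
\end{proof}

\begin{lemma}\label{lem:A2}
Under (i)--(iii), $\bX^N$ converges in law to $\bB^{\Sigma,\Gamma}$ in $\ca C^0$.
\end{lemma}

\begin{proof}
By \eqref{eq:skel} and Lemmas~\ref{lem:mart} and~\ref{lem:A1}, $\delta_{N^{-1/2}}\bZ_{\lfloor Nt\rfloor}$ converges in law to $\bB^{\beta\Sigma,\beta\Gamma}$, uniformly on $[0,1]$. Let $\kappa(t)=\max\{k:T_k\le t\}\le t$. Almost surely $\kappa(Nt)/N\to t/\beta$ uniformly on $[0,1]$. The distance from $\bX_{Nt}$ to $\bZ_{\kappa(Nt)}$ is at most $\max_{k\le N+1}O_k$, which is $o(\sqrt N)$ in probability. The limit of $\bX^N$ is therefore $(\bB^{\beta\Sigma,\beta\Gamma}_{t/\beta})_t$, which has the law of $\bB^{\Sigma,\Gamma}$.
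\end{proof}

\begin{lemma}\label{lem:A3}
If (iii) holds and $\bX^N$ converges in law in $\ca C^0$, then it converges in law in $\ca S$.
\end{lemma}

\begin{proof}
Since $\PP(T_m\le2\beta m)\to1$, the variables $m^{-1/2}\max_{k\le m}\|\bZ_k\|$ form a tight family. After a stopping time, the increments of $\bZ$ form an independent copy of $\bZ$. Hence $U_k\equiv1$ is a clock, with
\[
\varphi(\eps)=\sup_{m\ge1}\PP\Big(\max_{k\le m}\|\bZ_k\|>\sqrt m/\eps\Big).
\]
The remaining hypotheses of Proposition~\ref{prop:tight} follow from Lemma~\ref{lem:tail}, applied to $J_k\le O_k$ and to $V_k$ or $H_k$.
\end{proof}

\begin{lemma}\label{lem:A4}
If $\bX^N$ converges in law in $\ca S$, then (i)--(iii) hold.
\end{lemma}

\begin{proof}
Let $n=\lfloor N/(2\beta)\rfloor$, which takes every integer value as $N$ grows. Almost surely $T_n/N\to1/2$ and $\max_{k\le n}\tau_k/N\to0$. So for each $\theta$, with probability tending to one,
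\[
N^{-1/q}\max_{k\le n}H_k\le m_\alpha(\bX^N,\theta),\qquad N^{-1/2}\max_{k\le n}V_k\le m'_p(\bX^N,\theta).
\]
By Lemma~\ref{lem:top}, the relevant left-hand side tends to $0$ in probability. By independence, $n\PP(H_1>N^{1/q})\to0$, respectively $n\PP(V_1>N^{1/2})\to0$. This is (iii).

Next, $\delta_{N^{-1/2}}\bZ_n=\bX^N_{T_n/N}$ converges in law. In particular $S_n/\sqrt n$ is tight. For all small $z\in E$ and all $n$ we thus have $|\EE e^{iz\cdot Y/\sqrt n}|^{2n}\ge1/2$, and so
\[
n\,\EE\big[1-\cos\big(z\cdot(Y_1-Y_2)/\sqrt n\big)\big]\le\log2 .
\]
Fatou's lemma gives $Y_1-Y_2\in L^2$, hence $Y\in L^2$. The law of large numbers forces $\EE Y=0$. This is (i).

Finally, by \eqref{eq:skel} and Lemma~\ref{lem:A1}, $\hat A_n/n+\bar A(n)$ converges in law. By Lemma~\ref{lem:mart}, so does $\hat A_n/n$. Hence $\bar A(n)$ is bounded. It has only one limit point, because distinct translates of a probability measure are distinct. Since $|\bar A(t)-\bar A(\lfloor t\rfloor)|\le t\PP(|A|>\lfloor t\rfloor)\to0$, we obtain (ii).
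\end{proof}

This proves Theorem~\ref{thm:A}.

\subsection{Proof of Theorem~\ref{thm:B}}

Let $(\ca F_n)$ be the natural filtration, $P$ the transition operator of $(\omega_n)$, and $b(x)=\EE_x\xi_1$. Then $h_n=\sum_{j<n}P^jb$. We use two ergodic theorems, each for countably many functions. By Hopf's theorem, $N^{-1}\sum_{n<N}P^nf\to\int f\,d\nu$ almost everywhere when $f\in L^1(\nu)$. By Birkhoff's theorem, the averages of a $\PP_\nu$-integrable function of $(\omega_{n-1},\omega_n,\xi_n)$ converge to its mean, $\PP_x$-almost surely for almost every $x$. In particular the largest of its first $N$ values is $o(N)$.

As $\nu$ is invariant, almost everywhere identities hold along the whole trajectory, and $\nu$-integrable functions of $\omega_n$ are $\PP_x$-integrable, for almost every $x$. Below, $\PP$ denotes either $\PP_x$ for such an $x$, or $\PP_\nu$. The steps are:
\begin{itemize}
\item Lemma~\ref{lem:B1}: decomposition of the local drift into dyadic time scales;
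\item Lemma~\ref{lem:B2}: estimates for one scale between two stopping times;
\item Lemma~\ref{lem:B3}: the area between two scales, and construction of a clock;
\item Lemma~\ref{lem:B4}: identification of the limit.
\end{itemize}
The use of resolvents comes from \cite{MW}, and dyadic scales appear in \cite{MW,PU}. The additional point is that each scale, and each pair of scales, can be controlled by an additive functional between arbitrary stopping times.

For $L\ge1$, define a Markov operator preserving $\nu$, and an approximate corrector, by
\[
R_L=(I+L(I-P))^{-1}=\frac1{1+L}\sum_{j\ge0}\Big(\frac L{1+L}\Big)^jP^j,\qquad u_L=LR_Lb .
\]
Then $(I-P)u_L=b-u_L/L$. Put $g^0=u_1$, $g^k=u_{2^k}-u_{2^{k-1}}$ for $k\ge1$, and $b^k=(I-P)g^k$.

\begin{lemma}\label{lem:B1}
We have $\sum_{k\ge0}\big(2^{-k/2}\|g^k\|_q+2^{k/2}\|b^k\|_q\big)<\infty$, and $b=\sum_{k\ge0}b^k$ with absolute convergence almost everywhere.
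\end{lemma}

\begin{proof}
Summation by parts gives $u_L=(1+L)^{-1}\sum_{n\ge1}(\frac L{1+L})^nh_n$. Since $\frac L{1+L}\le e^{-1/(2L)}$ and $\sum_k2^{-3k/2}e^{-n2^{-k-1}}\le Cn^{-3/2}$, condition \eqref{eq:MW} yields
\begin{equation}\label{eq:res}
\sum_{k\ge0}2^{-k/2}\|u_{2^k}\|_q<\infty .
\end{equation}
The claims follow from $b^0=b-u_1$ and $b^k=2^{1-k}u_{2^{k-1}}-2^{-k}u_{2^k}$ for $k\ge1$.
\end{proof}

From now on \eqref{eq:MW} is used only through \eqref{eq:res}. Write $\xi_n=\sum_{k\ge-1}\eta^k_n$, where
\[
\eta^{-1}_n=\xi_n-b(\omega_{n-1}),\qquad\eta^k_n=b^k(\omega_{n-1})\quad(k\ge0).
\]
Put $\psi^{-1}(x)=\EE_x|\xi_1|^2$ and, for $k\ge0$,
\[
\phi^k=2^{-k}|g^k|^2+2^k|b^k|^2,\qquad\psi^k=\phi^k+R_{2^k}\phi^k .
\]
By Lemma~\ref{lem:B1}, the numbers $a_k=2^{-k}+\|\psi^k\|_{q/2}^{1/2}$ are summable. Hence
\[
\Psi=\sum_{k\ge-1}\psi^k/a_k\in L^{q/2}(\nu).
\]
Our clock will be $U_n=\Psi(\omega_{n-1})$.

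Fix bounded stopping times $\sigma\le\tau$. In the next two lemmas, maxima are over $\sigma\le n\le\tau$, and sums without a range are over $\sigma<n\le\tau$. Put
\[
S^k_n=\sum_{\sigma<i\le n}\eta^k_i,\qquad e_k=\Big(\EE\sum\psi^k(\omega_{n-1})\Big)^{1/2}.
\]
By Cauchy--Schwarz, for every set $\ca K$ of indices,
\begin{equation}\label{eq:CS}
\Big(\sum_{k\in\ca K}e_k\Big)^2\le\Big(\sum_{k\in\ca K}a_k\Big)\EE U_{\sigma,\tau}.
\end{equation}

\begin{lemma}\label{lem:B2}
For each $k\ge-1$ there is a decomposition $S^k=M^k+F^k-\hat g^k$ on $[\sigma,\tau]$ into processes vanishing at $\sigma$, with $M^k$ a martingale, such that
\begin{gather*}
\EE\Big[\max|M^k_n|^2+\Big(\sum|\Delta F^k_n|\Big)^2+\max|\hat g^k_n|^2\Big]\le Ce_k^2,\\
\EE\sum|\eta_n^k|^2\le2^{-k}e_k^2,\qquad\EE\sum|\hat g^k_n|^2\le C2^ke_k^2 .
\end{gather*}
In particular $\EE\max|S_n^k|^2\le Ce_k^2$.
\end{lemma}

\begin{proof}
For $k=-1$ take $M^k=S^k$ and use Doob's inequality. Let $k\ge0$. In this proof we drop the index $k$, put $L=2^k$ and $\Phi=R_L\phi$, and write $f_n$ for $f(\omega_n)$. The bound on $\eta$ follows from $L|b|^2\le\phi$.

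From $g=R_Lg+LR_Lb$ and Jensen's inequality, and from $\Phi+L(I-P)\Phi=\phi\ge0$, we get
\begin{equation}\label{eq:Phi}
|g|^2\le2L\Phi,\qquad P\Phi\le(1+1/L)\Phi .
\end{equation}
We switch the corrector on gradually after time $\sigma$, so that no term depending on $g_\sigma$ alone appears. Let $\chi_n=\min(1,(n-\sigma)/L)$, and let $d_n=g_n-g_{n-1}+\eta_n$, which is a martingale difference. Define
\[
\hat g_n=\chi_ng_n,\qquad\Delta M_n=\chi_nd_n,\qquad\Delta F_n=(\chi_n-\chi_{n-1})g_{n-1}+(1-\chi_n)\eta_n .
\]
Then $\eta_n=\Delta M_n+\Delta F_n-\Delta\hat g_n$. By \eqref{eq:Phi}, $\EE\sum|\hat g_n|^2\le4Le^2$.

The increments $\Delta F_n$ vanish for $n>\sigma+L$, and $|\Delta F_n|^2\le2\phi_{n-1}/L$. Hence $\EE(\sum|\Delta F_n|)^2\le2e^2$.

By \eqref{eq:Phi}, $\EE[\chi_n\Phi_n-\chi_{n-1}\Phi_{n-1}|\ca F_{n-1}]\le2\Phi_{n-1}/L$ on $\{n>\sigma\}$. Therefore
\[
\EE|\hat g_\tau|^2\le2L\,\EE[\chi_\tau\Phi_\tau]\le4e^2 .
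\]
Since $Pg=g-b$ and $2|g||b|\le\phi$, we have
\[
\EE[|d_n|^2|\ca F_{n-1}]\le\EE\big[|g_n|^2-|g_{n-1}|^2\,\big|\,\ca F_{n-1}\big]+\phi_{n-1}.
\]
As $\chi$ is nondecreasing and $\chi_\sigma=0$, we also have $\sum\chi_n^2(|g_n|^2-|g_{n-1}|^2)\le|\hat g_\tau|^2$. So $\EE\sum|\Delta M_n|^2\le5e^2$, and Doob's inequality bounds $\max|M_n|$.

It remains to bound the finite number $y=(\EE\max|\hat g_n|^2)^{1/2}$. Expand
\[
|\hat g_n|^2=\sum_{\sigma<i\le n}\big(2\hat g_{i-1}\cdot\Delta M_i+2\hat g_{i-1}\cdot\Delta F_i-2\hat g_{i-1}\cdot\eta_i+|\Delta\hat g_i|^2\big).
\]
The expected maximum of each of the first two sums is at most $Cye$, by Cauchy--Schwarz and, for the first, Davis' inequality. For the third we use $2|\hat g_{i-1}||\eta_i|\le\phi_{i-1}$. For the fourth we use $\Delta\hat g=\Delta M+\Delta F-\eta$. Each of these two contributes at most $Ce^2$. Thus $y^2\le Cye+Ce^2$, and $y\le Ce$.
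\end{proof}

\begin{lemma}\label{lem:B3}
Let $I^{k,l}_n=\sum_{\sigma<i\le n}S^k_{i-1}\wedge\eta^l_i$. Then $\EE\max|I_n^{k,l}|\le Ce_ke_l$ for all $k,l\ge-1$. Consequently $U$ is a clock for $(\bX_n)$.
\end{lemma}

\begin{proof}
First let $k\ge l$. We decompose the finer scale $l$ and sum by parts:
\[
I_n^{k,l}=\sum_{\sigma<i\le n}\big(S^k_{i-1}\wedge\Delta M^l_i+S^k_{i-1}\wedge\Delta F^l_i+\eta^k_i\wedge\hat g^l_i\big)-S^k_n\wedge\hat g^l_n .
\]
By Lemma~\ref{lem:B2}, Cauchy--Schwarz and Davis' inequality, the first, second and fourth terms each contribute at most $Ce_ke_l$. The third contributes at most $C2^{(l-k)/2}e_ke_l\le Ce_ke_l$. The other order follows from
\[
I_n^{l,k}=I_n^{k,l}-S^k_n\wedge S^l_n+\sum_{\sigma<i\le n}\eta^k_i\wedge\eta^l_i .
\]

Now $\bX_{\sigma,n}=(\sum_kS^k_n,\frac12\sum_{k,l}I^{k,l}_n)$. Together with \eqref{eq:CS}, this gives
\[
\EE\max\|\bX_{\sigma,n}\|^2\le C\,\EE U_{\sigma,\tau}.
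\]
The same bound holds conditionally on $\ca F_\sigma$, as one sees by replacing $\tau$ with $\sigma$ outside a given event of $\ca F_\sigma$. Since $U$ is predictable, for any constant $n_0\ge\sigma$ we may take
\begin{equation}\label{eq:tau}
\tau=n_0\wedge\min\{n\ge\sigma:U_{\sigma,n+1}>\eps^2\lambda^2\}.
\end{equation}
Then $U_{\sigma,\tau}\le\eps^2\lambda^2$. Chebyshev's inequality and $n_0\to\infty$ give the clock property with $\varphi(\eps)=C\eps^2$.
\end{proof}

\begin{lemma}\label{lem:B4}
The limits \eqref{eq:GK} exist. For almost every $x$, under $\PP_x$, $\bX^N$ converges in law to $\bB^{\Sigma,\Gamma}$ in $\ca C^0$.
\end{lemma}

\begin{proof}
Write $\bX_n=(\Xt_n,A_n)$. Fix $K\ge0$, and let $(X^K_n,A^K_n)$ be the position and area of the walk with steps $\xi^K_n=\sum_{k\le K}\eta^k_n$. Put $z_n=u_{2^K}(\omega_n)$. Then $\xi^K_n=D_n+z_{n-1}-z_n$, where $D_n$ is a martingale difference and a square integrable function of $(\omega_{n-1},\omega_n,\xi_n)$. With $M_n=\sum_{i\le n}D_i$ we have $X^K_n=M_n+z_0-z_n$ and
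\begin{equation}\label{eq:AK}
2A^K_n=\sum_{i\le n}\big(M_{i-1}\wedge D_i-z_{i-1}\wedge D_i+\xi^K_i\wedge z_i\big)+z_0\wedge M_n-X^K_n\wedge z_n .
\end{equation}
Let $\Sigma_K=\EE_\nu[D_1\otimes D_1]$ and $\Gamma_K=\frac12\EE_\nu[\xi_1^K\wedge z_1]$.

Under $\PP_x$, the two ergodic theorems give the hypotheses of Lemma~\ref{lem:mart}. They also show that $\max_{n\le N}|z_n|=o(\sqrt N)$, and that the averages of $z_{i-1}\wedge D_i$ and $\xi^K_i\wedge z_i$ tend to $0$ and $2\Gamma_K$. Hence $\delta_{N^{-1/2}}(X^K_{\lfloor Nt\rfloor},A^K_{\lfloor Nt\rfloor})$ converges in law, uniformly on $[0,1]$, to $\bB^{\Sigma_K,\Gamma_K}$. Under $\PP_\nu$, the last two terms of \eqref{eq:AK} are $O(\sqrt N)$ in $L^1$ when $n=N$. Therefore
\[
N^{-1}\EE_\nu[X^K_N\otimes X^K_N]\to\Sigma_K,\qquad N^{-1}\EE_\nu A^K_N\to\Gamma_K .
\]

Apply Lemmas~\ref{lem:B2} and~\ref{lem:B3} and inequality \eqref{eq:CS} with $\sigma=0$ and $\tau=N$. Since $N^{-1}\EE U_{0,N}\to\int\Psi\,d\nu$, under both $\PP_x$ and $\PP_\nu$ we get
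\[
\limsup_{N\to\infty}\frac1N\,\EE\max_{n\le N}\big(|\Xt_n-X_n^K|^2+|A_n-A^K_n|\big)\le C\Big(\sum_{k>K}a_k\Big)^{1/2},
\]
and the right-hand side tends to $0$ as $K\to\infty$. Under $\PP_\nu$ we also have $\EE|\Xt_N|^2\le CN$. It follows that the limits \eqref{eq:GK} exist and that $(\Sigma_K,\Gamma_K)\to(\Sigma,\Gamma)$. Under $\PP_x$, the approximation theorem \cite[Theorem 3.2]{Bil} gives the convergence of $\delta_{N^{-1/2}}\bX_{\lfloor Nt\rfloor}$. Interpolation is harmless, because $\max_{n\le N}|\xi_n|=o(\sqrt N)$.
\end{proof}

To conclude, apply Proposition~\ref{prop:tight} under $\PP_x$ with $T_k=k$, so that $J_k=V_k=H_k=|\xi_k|$. For $s\in\{2,q\}$ and $r>s$, Birkhoff's theorem gives
\[
N^{-r/s}\sum_{k\le N}|\xi_k|^r\le\Big(\frac1N\max_{k\le N}|\xi_k|^s\Big)^{r/s-1}\frac1N\sum_{k\le N}|\xi_k|^s\to0 .
\]
It also shows that $N^{-1}U_{0,N}$ converges, and that $N^{-1}\sum_{k\le N}(U_k-c)_+^{q/2}$ tends to $\int(\Psi-c)_+^{q/2}d\nu$, which is small for large $c$. So (a) applies for every $p>2$, and (b) applies if $q>2$. Smaller H\"older exponents follow by continuous embedding. This proves Theorem~\ref{thm:B}.

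\subsection{Proof of Theorem~\ref{thm:C}}

The proofs of Lemma~\ref{lem:top} and of Section~\ref{sec:clock} apply unchanged in $G^\ell(E)$. We use Lyons' extension theorem in the following form \cite[Chapter 9]{FV}. The extension is a continuous map from the step-two space $\ca V^{5/2}$ to the step-$\ell$ space $\ca C^0$. It sends the lift of a Lipschitz path to its signature. The increment over $[s,t]$ of the extension of $\bx$ has norm at most $CV_{5/2}(\bx;[s,t])$.

\emph{The regenerative case.} The necessity of (iii) is proved as in Lemma~\ref{lem:A4}, and that of (i) and (ii) follows by projection to step two. Conversely, assume (i)--(iii). As in Lemma~\ref{lem:A1}, $t^2\PP(O_1>t)\to0$, with $O_k$ now computed at step $\ell$.

Replace each cycle of $\Xt$ by a measurably chosen shortest path with the same step-$\ell$ signature, run at constant speed for the same duration. The new cycles are i.i.d., have the same $(Y_k,A_k)$, and have lengths at most $O_k$. So the new path satisfies (i)--(iii) at step two with $p=5/2$. Lemmas~\ref{lem:A1}--\ref{lem:A3} did not use piecewise linearity, so its rescaled lift converges in $\ca V^{5/2}$. Its rescaled step-$\ell$ signature therefore converges in $\ca C^0$. The old and new signatures agree at the times $T_k$, so on $[0,N]$ they are within $2\max_{k\le N}O_k=o(\sqrt N)$ of each other in probability. This gives convergence in $\ca C^0$ for the original path, and Lemma~\ref{lem:A3} applies at step $\ell$.

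\emph{The ergodic case.} Convergence in $\ca C^0$ follows from Theorem~\ref{thm:B} by continuity of the extension. We still have $J_k=V_k=H_k=|\xi_k|$, so it only remains to show that $U$ is a clock at step $\ell$. Let $\bZ_n=\bX_n$ be the step-two sequence. By the extension bound and the splitting in Proposition~\ref{prop:tight}, the step-$\ell$ increment over $[\sigma,k]$ has norm at most
\begin{equation}\label{eq:ext}
C_0\Big(V_{5/2}(\bZ;[\sigma,k])+\Big(\sum_{\sigma<i\le k}|\xi_i|^2\Big)^{1/2}\Big).
\end{equation}
Take $\tau$ as in \eqref{eq:tau}. Apply Lemma~\ref{lem:var} with $p_0=2$, $p=5/2$, $K=\eps^{-1/4}$, and $\sqrt\eps\,\lambda$ in place of $\lambda$. Since $\EE[|\xi_n|^2|\ca F_{n-1}]\le CU_n$, we have $\EE[w_\tau|\ca F_\sigma]\le C\eps$. So, outside an event of conditional probability $C(\eps+\eps^{1/4})$, the quantity \eqref{eq:ext} is at most $C_0(\eps^{1/4}+\eps^{1/2})\lambda$ for all $k\le\tau$. This is at most $\lambda$ for small $\eps$, which gives the clock property. Theorem~\ref{thm:C} is proved.

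\section{Applications and open questions}\label{sec:appl}

\subsection{Finite fundamental domains and bounded steps}

By Theorem~\ref{thm:C}, the two corollaries below hold at every step $\ell\ge2$. The first is the exact form of the theorem of \cite{LS}. When $G_0$ is a point, it covers the whole range of integrability left open in \cite{BFH}.

\begin{corollary}\label{cor:finite}
Let $G_0$ be finite and $(\omega_n)$ irreducible. When $P(x,y)>0$, let $\mu_{xy}$ be the law of $X_1$ under $\PP_x$ given $\omega_1=y$. For a suitable $v$, the sequence $\bX^N$ converges in law
\begin{enumerate}[(a)]
\item in $\ca V^p$, or in $\ca C^0$, if and only if every $\mu_{xy}$ has a finite second moment;
\item in $\ca C^{1/2-1/q}$, with $q>2$, if and only if $t^q\mu_{xy}(|z|>t)\to0$ for every $\mu_{xy}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\ca L=\sum_{n\le T_1}|\xi_n|$. Both $H_1$ and $V_1$ lie between $\max_{n\le T_1}|\xi_n|$ and $\ca L$, and $|A|\le C\ca L^2$. Given $(\omega_n)$ the steps are independent, and $T_1$ has all moments. Finite second moments therefore give $\EE\ca L^2\le C\,\EE T_1^2<\infty$. This yields (i)--(iii) in case (a), with $v=\EE X_{T_1}/\beta$. In case (b), dominated convergence gives in addition
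\[
\PP(\ca L>t)\le\EE\Big[T_1\max_{x,y}\mu_{xy}\big(|z-v|>t/T_1\big)\Big]=o(t^{-q}).
\]
Conversely, condition on an excursion of $(\omega_n)$ of positive probability that uses the edge $(x,y)$. Condition (i) then says that a sum of independent variables is in $L^2$, so each summand is in $L^2$. Condition (iii) gives the tail bound in (b).
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $X$ be regenerative with bounded steps, and let $v=\EE X_{T_1}/\beta$. If $\EE T_1^2<\infty$, then $\bX^N$ converges in law in every $\ca V^p$. If $q>2$ and $t^{1+q/2}\PP(T_1>t)\to0$, it converges in law in $\ca C^{1/2-1/q}$. Neither assumption on the law of $T_1$ can be weakened.
\end{corollary}

\begin{proof}
We have $|Y|+|A|^{1/2}+V_1\le CT_1$ and $H_1\le CT_1^{1-\alpha}$, and $q(1-\alpha)=1+q/2$. For optimality, let each cycle be a straight run at unit speed along the first axis, with a fair random sign. Then $|Y|=T_1$ and $H_1=T_1^{1-\alpha}$.
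\end{proof}

\subsection{Optimality of the Maxwell--Woodroofe condition}

Peligrad and Utev \cite{PU} showed that a vanishing weight in \eqref{eq:MW} can destroy the central limit theorem. The next statement shows that it can destroy the area even when the position satisfies the invariance principle.

\begin{proposition}\label{prop:opt}
For every positive sequence $c_n\to0$ there is a nearest-neighbour walk on $\mathbb{Z}^2$, over a countable positive recurrent fundamental domain, with the following properties. It satisfies $\sum_nc_nn^{-3/2}\|h_n\|_2<\infty$, its position converges to a non-degenerate Brownian motion, and $\bX^N$ does not converge in law in $\ca C^0$.
\end{proposition}

\begin{proof}
Take the walk of Section~\ref{sec:example} with all $s_j=1$. Then $v=0$ and condition (ii) fails, so only the series needs checking. At the state $o$ where cycles begin, $h_n(o)=0$ by rotational symmetry. The states on squares of side $r_j$ have total $\nu$-mass at most $4/r_j$, and $|h_n|\le2\min(n,r_j)$ on them. Hence
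\[
\sum_nc_nn^{-3/2}\|h_n\|_2\le4\sum_jf(r_j),\qquad f(r)=\sum_nc_n\frac{\min(n,r)}{n^{3/2}r^{1/2}} .
\]
The coefficients of the $c_n$ in $f(r)$ have a bounded sum, and each tends to $0$ as $r\to\infty$. So $f(r)\to0$, and we can choose the $r_j$ with $f(r_j)\le2^{-j}$.
\end{proof}

\subsection{Random conductances in the plane}

The quenched theorem of \cite{BBOS} allows degenerate and long-range conductances, but it needs a stationary corrector. For i.i.d.\ uniformly elliptic conductances, \cite{GO} supplies one in dimensions $d\ge3$ only. Theorem~\ref{thm:B} tolerates a growing approximate corrector, and so covers the plane as well.

\begin{corollary}
Let $d\ge2$, and let the edges of $\mathbb{Z}^d$ carry i.i.d.\ conductances $c_e\in[c_-,1]$, with $c_->0$. Let $X$ cross each incident edge $e$ with probability $c_e/(2d)$, and stay put otherwise. For almost every environment, with $v=0$, the sequence $\bX^N$ converges in law to $\bB^{\Sigma,0}$ in all the spaces $\ca C^\alpha$ and $\ca V^p$.
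\end{corollary}

\begin{proof}
Let $\omega_n$ be the environment seen from the walker. The product law $\nu$ is reversible and ergodic for this chain. The function $u_L$ solves $(L^{-1}+I-P)u_L=b$. Its coordinates are thus the values at the origin of the approximate correctors $\phi_T$ of \cite{GO}, with $T=L/(2d)$. By \cite[Proposition 2.1]{GO}, for each finite $q$ the $q$-th moment of $\phi_T(0)$ is bounded by a power of $\log T$ for large $T$. So \eqref{eq:res} holds for every $q$, and the proof of Theorem~\ref{thm:B} applies. Under $\PP_\nu$, the sequences $(\xi_1,\dots,\xi_N)$ and $(-\xi_N,\dots,-\xi_1)$ have the same law and opposite areas. Hence $\Gamma=0$.
\end{proof}

\subsection{Open questions}

Theorem~\ref{thm:A} is an equivalence, whereas Theorem~\ref{thm:B} is only a sufficient condition. We do not know an exact criterion for a general ergodic fundamental domain, or for a null recurrent one.

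It would also be useful to have a single hypothesis containing both \eqref{eq:MW} and the Kipnis--Varadhan conditions of \cite{DOP}. In view of Proposition~\ref{prop:tight}, one may ask which additive functionals of reversible chains admit an integrable stationary clock.

\end{document}
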